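\documentclass[oneside,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=violet,linkcolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\bC}{\mathbf{C}}
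\newcommand{\mon}{\vartriangleright}
\newcommand{\quat}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ohat}{\widehat{\Ocal}^{\times}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Vec}{\operatorname{Vec}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Class Number Problem for Clifford-Bianchi Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the Clifford algebra of a positive definite rational quadratic form in $n-1$ variables, and let $\Ocal\subset K$ be an order closed under transposition. The group $\SL_2(\Ocal)$ acts on $\Hcal^{n+1}$, and its number of cusps $h(\Ocal)$ generalizes the class number of an imaginary quadratic field. We solve Gauss's class number problem for these orders in all dimensions at once. Only finitely many have $h(\Ocal)$ below a given bound. We characterize those with $h(\Ocal)=1$, show that they exist exactly for $n\leq 10$, and prove a Brauer-Siegel theorem that is uniform in $n$.

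We also show that a Clifford-Euclidean order is Euclidean for the norm and has a single bubble, and that the triangular matrices generate a subgroup of finite index for only finitely many orders, the largest dimension being $n=16$. Finally, we prove that each maximal doubly even code determines a unique maximal order. The Golay code gives a group with $25$ cusps. These results settle four conjectures and several questions of Dupuy, Hilado, Ingalls and Logan.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the arithmetic of the Clifford-Bianchi groups $\SL_2(\Ocal)$, whose foundations were laid by Dupuy, Hilado, Ingalls and Logan \cite{DHIL}. For $n=2$ these are the Bianchi groups, and four classical facts organize their theory. The cusps of the ring of integers are its ideal classes. The class number tends to infinity with the discriminant, and equals one for nine fields. Five of these nine rings are Euclidean, and all five are Euclidean for the norm. These five are also the only rings of integers whose Bianchi groups are generated by triangular matrices.

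The list of problems in \cite[\S16]{DHIL} begins by asking what becomes of this picture in higher dimensions. Are there finitely many Clifford-Euclidean orders, or finitely many orders with one cusp? Can they be determined? How does the class number grow? We answer these questions, and we treat all orders closed under transposition, maximal or not.

In \S\ref{sec:intro-class} we state our results on class numbers. In \S\ref{sec:intro-euclid} we turn to the Euclidean algorithm and generators. In \S\ref{sec:intro-codes} we describe the orders attached to codes, and in \S\ref{sec:history} we discuss earlier work.

\subsection{Cusps and Class Numbers}\label{sec:intro-class}

Throughout, $n\geq2$ and $K$ is the Clifford algebra of a positive definite $(n-1)$-ary form over $\QQ$. We write $V=\Vec(K)$ for its $n$-dimensional space of Clifford vectors, and put
$$N(x)=x\bar x=|x|^2,\qquad \ip{x}{y}=N(x+y)-N(x)-N(y).$$
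A full lattice in $V$ is \emph{integral} if $N$ takes integer values on it, and \emph{maximal} if it is maximal among integral lattices. Its determinant $D$ is taken with respect to $\ip{\ }{\ }$. A \emph{root} is a lattice vector with $N=1$, and we scale the root lattices $A_n,D_n,E_n$ accordingly.

The letter $\Ocal$ denotes an order of $K$ with $\Ocal^*=\Ocal$. We put $\Lambda=\Vec(\Ocal)=\Ocal\cap V$ and $\Gamma=\SL_2(\Ocal)$. Orders are counted up to isomorphisms that preserve Clifford vectors.

\begin{definition}
The \emph{cusp number} $h(\Ocal)$ is the number of orbits of $\Gamma$ on $V\cup\{\infty\}$. The order is \emph{cuspidally principal} if $h(\Ocal)=1$.
\end{definition}

Let $\bC$ be the Clifford group as an algebraic group, so that $\bC(\QQ)=K^\times$, and let $\pi\colon\bC\to\SO(V)$ be its vector representation. Let $\Ocal_p^\times$ be the group of units of $\Ocal_p=\Ocal\otimes\ZZ_p$ that lie in $\bC(\QQ_p)$, and let $\Ohat=\prod_p\Ocal_p^\times$. We write $\Lhat=\Lambda\otimes\widehat\ZZ$.

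\begin{definition}
The \emph{Clifford class set} of $\Ocal$ is $\Pic(\Ocal)=\Ohat\backslash\bC(\Af)/K^\times$.
\end{definition}

Its elements are the left fractional ideals that are generated at each prime by an element of the Clifford group, up to right multiplication by $K^\times$. For $n=2$ it is the usual Picard group.

\begin{theorem}[Cusps and Ideal Classes]\label{thm:cusps}
There is a natural injection from $\Pic(\Ocal)$ to the set of $\Gamma$-orbits of cusps. It is bijective if and only if $\Lambda$ is a maximal lattice. Moreover, $\Pic(\Ocal)$ maps onto the set of classes in the genus of $\Lambda$.
\end{theorem}

So it is maximality of the lattice, and not of the order, that plays the classical role. This explains why \cite{DHIL} found an extra cusp for the maximal orders $A(-1,-1,-3)$ and $\Ocal_{5,!}$, and none for the non-maximal Lipschitz order.

\begin{theorem}[The Class Number Problem]\label{thm:gauss}\leavevmode
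\begin{enumerate}
\item For each $H$ there are only finitely many orders $\Ocal$ with $h(\Ocal)\leq H$, in all dimensions together. For these orders $n$ and $D$ are effectively bounded in terms of $H$.
\item We have $h(\Ocal)=1$ if and only if $\Lambda$ is maximal, $\Lambda$ is the only class in its genus, and $\SO(\Lhat)=\pi(\Ohat)\SO(\Lambda)$. These conditions are decidable.
\item Cuspidally principal orders exist if and only if $n\leq10$.
\end{enumerate}
\end{theorem}

For $n\geq3$, part (2) reduces the enumeration to a finite test on Hanke's list of the $115$ maximal lattices of class number one \cite{Han11}. We have not carried out this test.

Every integral lattice $\Lambda\ni1$ generates an order $\ZZ[\Lambda]$ (Lemma~\ref{lem:order}). When $\Lambda$ is maximal, this order has the following class number.

\begin{theorem}[Brauer-Siegel Theorem]\label{thm:siegel}
Let $n\geq3$ and let $\Lambda\ni1$ be a maximal lattice of determinant $D$. Then
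$$\log h(\ZZ[\Lambda])=\frac{n-1}{2}\log D+\frac{n^2}{4}\log n+O(n^2+\log\log 3D),$$
with an absolute implied constant. For any other order $\Ocal$ with $\Vec(\Ocal)=\Lambda$, the same formula holds after subtracting $\log\prod_p[\pi(\Ocal_p^\times):\pi(\ZZ[\Lambda]_p^\times)]$ on the right.
\end{theorem}

\subsection{Clifford-Euclidean Orders and Generators}\label{sec:intro-euclid}

Let $\Ocal^\mon=\Ocal\cap(K^\times\cup\{0\})$. We recall a definition from \cite[\S3.4]{DHIL}.

\begin{definition}
The order $\Ocal$ is \emph{Clifford-Euclidean} if there is a function $\nu\colon\Ocal^\mon\to\NN$, vanishing exactly at $0$, with the following property. Whenever $x,y\in\Ocal^\mon$ satisfy $x\neq0$ and $xy^*\in\Lambda$, we can write $y=xq+r$ with $q\in\Lambda$, $r\in\Ocal^\mon$ and $\nu(r)<\nu(x)$. The order is \emph{weakly Clifford-Euclidean} if this is required only when $x\Ocal+y\Ocal=\Ocal$.
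\end{definition}

Let $\rho(\Lambda)$ be the covering radius. Let $E(\Ocal)\subset\Gamma$ be the \emph{elementary subgroup}, generated by the stabilizer $\Gamma_\infty$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Equivalently, it is generated by the triangular matrices in $\Gamma$. The \emph{bubble domain} is the set of points of $\Hcal^{n+1}$ that have maximal height in their $\Gamma$-orbit \cite[\S7.7]{DHIL}.

\begin{theorem}[Clifford-Euclidean Orders]\label{thm:euclid}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Ocal$ is Clifford-Euclidean for some function $\nu$.
\item[(b)] $E(\Ocal)$ acts transitively on $V\cup\{\infty\}$.
\item[(c)] $\rho(\Lambda)<1$.
\item[(d)] $\Ocal$ is Clifford-Euclidean for $\nu=N$.
\end{enumerate}
In this case $\Gamma=E(\Ocal)$, and the bubble domain is the region above the unit hemispheres centered at the points of $\Lambda$. There are finitely many such orders, and they exist if and only if $n\leq10$.
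\end{theorem}

The statement about bubbles is the conjecture of \cite[\S16.2]{DHIL}.

\begin{theorem}[Elementary Generation]\label{thm:elementary}
The index $[\Gamma:E(\Ocal)]$ is finite if and only if $\rho(\Lambda)\leq1$. This holds for only finitely many orders, among them all weakly Clifford-Euclidean orders. It forces $n\leq16$, and $n=16$ occurs.
\end{theorem}

For every order we identify $E(\Ocal)/\{\pm1\}$ with the orientation-preserving part of an explicit extension of a Coxeter group (Proposition~\ref{prop:presentation}). This describes all Clifford-Euclidean groups $\PSL_2(\Ocal)$ at once.

\subsection{Orders Attached to Codes}\label{sec:intro-codes}

Let $K_n=\quat{-1,\ldots,-1}{\QQ}=\QQ[i_1,\ldots,i_{n-1}]$, and identify $\Vec(K_n)$ with $\QQ^n$. For a doubly even binary code $C\subset\FF_2^n$ put
$$\Lambda(C)=\{x\in\tfrac12\ZZ^n\colon 2x\bmod2\in C\}.$$

\begin{theorem}[Codes]\label{thm:codes}\leavevmode
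\begin{enumerate}
\item The ring $\ZZ[\Lambda(C)]$ is an order whose lattice of Clifford vectors is $\Lambda(C)$.
\item If $C$ is maximal, this ring lies in exactly one maximal order $\Ocal_C$. The order $\Ocal_C$ is stable under all three involutions, and $\Vec(\Ocal_C)=\Lambda(C)$.
\item For $n\leq9$ each $\Ocal_C$ is Clifford-Euclidean. For $n\geq10$ no order of $K_n$ is cuspidally principal.
\end{enumerate}
\end{theorem}

Parts (1) and (2) prove the conjectures in \cite[\S1.2, \S16.3, \S16.5]{DHIL}. The next theorem answers the questions on dimension $24$ in \cite[\S16.7]{DHIL}.

\begin{theorem}[Niemeier Orders]\label{thm:niemeier}
Each of the $23$ Niemeier lattices with roots is $\Vec(\Ocal)$ for a maximal order $\Ocal\subset K_{24}$ stable under the involutions. One of these orders is attached to the Golay code. The groups $\PSL_2(\Ocal)$ are all conjugate in the isometry group of $\Hcal^{25}$, and they have exactly $25$ cusps.
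\end{theorem}

\subsection{Previous Work}\label{sec:history}

For $n=2$ the results above are classical. The description of the cusps goes back to Bianchi and Hurwitz. The Euclidean rings were determined by Motzkin \cite{Mot49}, and elementary generation was studied by Cohn \cite{Coh66} and Nica \cite{Nic11}. For $n=3$, Sheydvasser studied Euclidean orders and elementary generation \cite{She19,She21}. In general, the number of cusps is finite by \cite{EGM88}, and \cite{DHIL} proved the implications (c)$\Rightarrow$(d)$\Rightarrow h(\Ocal)=1$. The finiteness of the set of Clifford-Euclidean orders is also recorded as open in \cite[Remark 2.7]{BDHP24}.

Our method is to pass from $\Ocal$ to $\Lambda$ and to the Lorentzian lattice obtained by adding a hyperbolic plane. Several ingredients are borrowed. The order $\ZZ[\Lambda]$ is the Clifford algebra of a form with base point in the sense of Jacobson and McCrimmon \cite{JM71}. Counting cusps adelically is due to Borel \cite{Bor63}. Stover \cite{Sto13} used this to show that arithmetic orbifolds with a bounded number of cusps fall into finitely many commensurability classes, and that none has a single cusp in dimension at least $30$. Sorting the roots of a Lorentzian lattice by height is the method of Vinberg and Conway \cite[Ch.~27, 28]{SPLAG}. Feingold and Valli\`eres \cite{FV16} related the resulting Weyl groups to Vahlen groups for root lattices. The lattices with $\rho<1$ were tabulated by Nebe \cite{Neb03}; see also Clark and Jagy \cite{CJ14}. Allcock observed on MathOverflow that they have class number one. We do not use these tables.

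The numbers $10$ and $16$ come from classification theorems for lattices, which we quote from Watson \cite{Wat63}, Nikulin \cite{Nik81}, and Brandhorst and Mezzedimi \cite{BM22}. The last of these is computer-assisted. Our own arguments use no computer calculation.

\section{Orders and Lattices in Rational Clifford Algebras}

\subsection{Background}\label{sec:background}

We use the following facts from \cite[\S2]{DHIL}. The algebra $K$ has three involutions $a'$, $a^*$ and $\bar a$. For $x\in V$ we have $x^*=x$ and $x'=\bar x=t(x)-x$, where $t(x)=\ip{x}{1}$. Hence
\begin{equation}\label{eq:relations}
x^2=t(x)x-N(x),\qquad xy+yx=t(x)y+t(y)x-\ip{x}{y}\qquad(x,y\in V).
\end{equation}
The group $K^\times$ is generated by the nonzero vectors. The norm $N(a)=a\bar a$ is a character of $\bC$, and $\pi_a(x)=axa^*/N(a)$ gives an exact sequence $1\to\mathbb{G}_m\to\bC\to\SO(V)\to1$. For $a\in K^\times\cup\{0\}$,
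\begin{equation}\label{eq:det}
\det(y\mapsto ay)=N(a)^{2^{n-2}}.
\end{equation}

We also use the ordinary Clifford algebra $C(V)$, in which $v^2=N(v)$. Let $z\in C(V)$ denote the vector $1\in V$. The rule $x\mapsto xz$ extends to an isomorphism from $K$ onto the even part $C_0(V)$. It identifies $\bC$ with $\GSpin(V)$ and $\pi_a$ with conjugation by $a$; it suffices to check this for $a\in V$.

\subsection{The Order Generated by a Lattice}

\begin{lemma}\label{lem:order}
Let $\Lambda\subset V$ be an integral lattice containing $1$. Then $\ZZ[\Lambda]$ is an order, it is stable under the three involutions, and $\Vec(\ZZ[\Lambda])=\Lambda$. It corresponds to $C_0(\Lambda)\subset C_0(V)$.

Conversely, $\Vec(\Ocal)$ is an integral lattice containing $1$ for every order $\Ocal$, and each such lattice comes from only finitely many orders.
\end{lemma}

\begin{proof}
Since $N(1)=1$, the vector $1$ is primitive. Choose a basis $1,v_1,\ldots,v_{n-1}$ of $\Lambda$. The coefficients in \eqref{eq:relations} are integers, so the $2^{n-1}$ monomials $v_{j_1}\cdots v_{j_k}$ with $j_1<\cdots<j_k$ span $\ZZ[\Lambda]$. They span $K$ over $\QQ$, so they are a basis. Thus $\ZZ[\Lambda]$ is an order meeting $V$ in $\Lambda$. The involutions preserve $\Lambda$, hence also $\ZZ[\Lambda]$. In $C(V)$ we have $vw=(vz)(t(w)-wz)$, so the image of $\ZZ[\Lambda]$ is $C_0(\Lambda)$.

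If $x\in\Vec(\Ocal)$, then $x$ is integral over $\ZZ$, so $N(x)\in\ZZ$ by \eqref{eq:relations}. An order with Clifford vectors $\Lambda$ lies between $\ZZ[\Lambda]$ and the dual of $\ZZ[\Lambda]$ for the trace form. This form is nondegenerate because $K$ is semisimple, so there are finitely many such orders.
\end{proof}

Every positive definite integral lattice with a chosen root arises in this way. One takes $K$ to be the Clifford algebra of the orthogonal complement of the root.

\subsection{Local Clifford Units}

If $u\in\Ocal_p^\times$, then $N(u)\in\ZZ_p^\times$ by \eqref{eq:det}, and $u\Lambda_pu^*\subset\Ocal_p\cap V_p=\Lambda_p$. Hence $\pi(\Ocal_p^\times)\subset\SO(\Lambda_p)$. The next lemma says how large this subgroup is. Part (3) is a form of a standard fact about discriminant kernels.

\begin{lemma}\label{lem:units}
Let $\Lambda\ni1$ be integral of determinant $D$, and put $U_p=\pi(\ZZ[\Lambda]_p^\times)$.
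\begin{enumerate}
\item If $p\nmid D$, then $U_p=\SO(\Lambda_p)$.
\item The group $U_p$ contains every $\sigma\in\SO(\Lambda_p)$ with $\sigma\equiv1\bmod8D^2$.
\item Let $p$ be odd and $\Lambda$ maximal. Then $s=\ord_pD$ is $0$, $1$ or $2$, and $[\SO(\Lambda_p):U_p]$ is $1$, $2$ or $2(p+1)$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $C(V_p)$.

(1) Here $\Lambda_p$ is regular, so $\GSpin(\Lambda_p)\to\SO(\Lambda_p)$ is a $\mathbb{G}_m$-torsor of schemes over $\ZZ_p$ \cite[Ch.~IV]{Knu91}. It is therefore onto on $\ZZ_p$-points.

(2) By (1) we may assume $p\mid D$. The skew endomorphism $X=\log\sigma$ is divisible by $8D^2$, so it maps the dual lattice $\Lambda_p^\vee$ into $8D\Lambda_p$. In terms of a basis $v_i$ of $\Lambda_p$, this means that $X$ is the commutator with
$$Y=\tfrac12\sum_{i<j}a_{ij}(v_iv_j-v_jv_i),\qquad a_{ij}\in8D\ZZ_p.$$
As $Y\in4D\,C_0(\Lambda_p)$, the series $\exp Y$ converges to a unit of $C_0(\Lambda_p)$ that lifts $\sigma$.

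(3) Write $\Lambda_p=\Lambda_0\perp\Lambda_1$, where $\Lambda_0\ni1$ is unimodular. By maximality, $\Lambda_1$ carries $p$ times a form that is anisotropic modulo $p$, so its rank is $s\leq2$. The orthogonal group of $\Lambda_p^\vee/\Lambda_p$ then has order $1$, $2$ or $2(p+1)$. The group $\SO(\Lambda_p)$ maps onto it: reflections lift, and the determinant can be corrected by the reflection in $1$. We show that $U_p$ is the kernel.

Let $u\in C_0(\Lambda_p)^\times\cap\GSpin(V_p)$ and $y\in\Lambda_p^\vee$. Then $uy-yu\in C(\Lambda_p)$, so $uyu^{-1}-y\in C(\Lambda_p)\cap V_p=\Lambda_p$. Thus $U_p$ lies in the kernel.

Conversely, let $\sigma$ lie in the kernel. If $x\in\Lambda_p$ has unit norm, so does one of $\sigma x\pm x$. Hence one or two reflections in vectors of unit norm carry $\sigma x$ back to $x$. Doing this successively for an orthogonal basis of $\Lambda_0$ changes $\sigma$ into an isometry $\sigma_1$ of $\Lambda_1$. These reflections act trivially on $\Lambda_p^\vee/\Lambda_p$, so $\sigma_1\equiv1\bmod p$. In particular $\det\sigma_1=1$, so we used an even number of reflections, and their product lies in $U_p$.

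If $s\leq1$, then $\sigma_1=1$. If $s=2$, then $C_0(\Lambda_1)=\ZZ_p+p\Ocal_F$ for the unramified quadratic extension $F$ of $\QQ_p$. The rotation $\sigma_1$ is multiplication by an element $\varepsilon\equiv1\bmod p$ of norm one. The unit $a=(1+\varepsilon)/2$ lies in $C_0(\Lambda_1)$ and has $a/\bar a=\varepsilon$. So $\sigma_1\in U_p$.
\end{proof}

\subsection{Maximal Orders}

A maximal lattice over $\ZZ_p$ is an orthogonal sum of hyperbolic planes and an anisotropic kernel $A$. The kernel consists of all vectors of integral norm in the space it spans. All maximal lattices in $V$ belong to one genus \cite[\S91]{OMe63}.

\begin{proposition}\label{prop:unique}
Let $\Lambda\ni1$ be maximal. Suppose that, for every $p$, the anisotropic kernel of $\Lambda_p$ is zero or represents a unit. Then $\ZZ[\Lambda]$ is contained in exactly one maximal order. If all the kernels are zero, then $\ZZ[\Lambda]$ is itself maximal.
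\end{proposition}

\begin{proof}
The question is local. Let $M$ be a $\ZZ_p$-lattice containing a vector $w$ of unit norm, and let $u,v$ be isotropic vectors with $\ip{u}{v}=1$ spanning a hyperbolic plane $P$ orthogonal to $M$. The elements $uv$, $vu$, $uw$ and $-vw/N(w)$ are matrix units in $C_0(P\perp M)$. The corner ring is $C_0(M)$, so $C_0(P\perp M)\cong M_2(C_0(M))$.

By induction, $\ZZ[\Lambda]_p\cong M_k(R)$ for some $k$, where $R=C_0(A)$ if $A\neq0$ and $R=\ZZ_p\times\ZZ_p$ if $A=0$. As $A$ is anisotropic of rank at most $4$, the algebra $R\otimes\QQ_p$ is a product of one or two division algebras. It therefore has a unique maximal order $\widetilde R$. An order containing $M_k(R)$ contains the matrix units, so it equals $M_k(R_1)$ for an order $R_1\supset R$. Hence it lies in $M_k(\widetilde R)$. If $A=0$, then $R=\widetilde R$.
\end{proof}

\section{Cusps and Ideal Classes}

\subsection{The Lorentzian Lattice}\label{sec:lorentz}

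Let $\VV$ be the space of Hermitian matrices $\left(\begin{smallmatrix}\alpha&x\\ \bar x&\beta\end{smallmatrix}\right)$ with $\alpha,\beta\in\QQ$ and $x\in V$. We abbreviate such a matrix to $(\alpha,x,\beta)$. The form $Q=N(x)-\alpha\beta$ has signature $(n+1,1)$, and we again write $\ip{\ }{\ }$ for its polar form. Put
$$e=(1,0,0),\qquad f=(0,0,1),\qquad L=\ZZ e+\Lambda+\ZZ f.$$

The group $\SL_2(K)$ consists of the matrices $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with entries in $K^\times\cup\{0\}$ such that $ad^*-bc^*=1$ and $ab^*,cd^*\in V$. The inverse of $g$ is $\left(\begin{smallmatrix}d^*&-b^*\\-c^*&a^*\end{smallmatrix}\right)$. It is the group of rational points of an algebraic group $G\cong\Spin(\VV)$, which acts by $X\mapsto gX\bar g^{\,t}$ \cite[\S\S2.8, 2.10, 2.11]{DHIL}. We have $\Gamma=G(\QQ)\cap M_2(\Ocal)$.

Write $\tau_\lambda=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $\sigma_a=\left(\begin{smallmatrix}a&0\\0&a^{*-1}\end{smallmatrix}\right)$. Direct multiplication gives
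\begin{equation}\label{eq:action}
\begin{aligned}
ge&=(N(a),\,a\bar c,\,N(c)), &\tau_\lambda(\alpha,x,\beta)&=(\alpha+\ip{x}{\lambda}+\beta N(\lambda),\,x+\beta\lambda,\,\beta),\\
S(\alpha,x,\beta)&=(\beta,-\bar x,\alpha), &\sigma_a(\alpha,x,\beta)&=(N(a)\alpha,\,\pi_ax,\,\beta/N(a)).
\end{aligned}
\end{equation}
The cusp $x$ corresponds to the isotropic line through $(N(x),x,1)$, and $\infty$ to the line through $e$. The stabilizer of $\infty$ in $G$ is $P=\{\tau_x\sigma_a\}\cong V\rtimes\bC$. The formulas \eqref{eq:action}, and the formula \eqref{eq:det} for the entries of $g$, are polynomial identities. They remain valid over $\QQ_p$ because $G(\QQ)$ is Zariski dense.

\subsection{Local Cusps}

Let $\Kcal_p=G(\QQ_p)\cap M_2(\Ocal_p)$. Since $\Ocal^*=\Ocal$, this is a compact open subgroup. Its intersection with $P(\QQ_p)$ consists of the $\tau_\lambda\sigma_u$ with $\lambda\in\Lambda_p$ and $u\in\Ocal_p^\times$. We do not assume that $\Ocal$ is stable under $a\mapsto\bar a$, so we do not know in advance that $\Kcal_p$ preserves $L_p$.

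\begin{proposition}\label{prop:local}
The group $\Kcal_p$ is transitive on the isotropic lines of $\VV_p$ if and only if $\Lambda_p$ is maximal.
\end{proposition}

\begin{proof}
Suppose that $\Lambda_p$ is maximal, and let $u=(\alpha,v,\beta)$ be a primitive isotropic vector of $L_p$. We claim that $\alpha$, $\beta$, or some $\ip{v}{\lambda}$ with $\lambda\in\Lambda_p$, is a unit. If not, then $v/p$ pairs integrally with $\Lambda_p$ and has the integral norm $\alpha\beta/p^2$. Maximality gives $v/p\in\Lambda_p$, so $u$ is not primitive.

By \eqref{eq:action}, after applying some $\tau_\lambda$ and $S$ if necessary, we may therefore assume that $\beta$ is a unit. Then $v/\beta\in\Lambda_p$, and $S\tau_{-v/\beta}$ carries the line through $u$ to the line through $e$.

Conversely, suppose that $\Kcal_p$ is transitive. Let $L'$ be the $\ZZ_p$-span of the orbit $\Kcal_pe$. It is a lattice, and it contains $L_p$ because it contains $e$, $f=Se$ and all $\tau_\lambda f$. For $g_1,g_2\in\Kcal_p$ we have $\ip{g_1e}{g_2e}=-N(c)$, where $c$ is the lower left entry of $g_1^{-1}g_2$. This lies in $\ZZ_p$ by \eqref{eq:det}. So $Q$ is integral on $L'$, and
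$$L'=\ZZ_pe+\Lambda'+\ZZ_pf$$
for an integral lattice $\Lambda'\supset\Lambda_p$. For $g\in\Kcal_p$ we have $\ip{ge}{gf}=-1$ and $gf\in L'$, so $ge$ is primitive in $L'$. By transitivity, every primitive isotropic vector of $L'$ is a unit multiple of some $ge$.

Apply this to $(N(x),x,1)$ with $x\in\Lambda'$. By \eqref{eq:action}, the lower left entry $c$ of $g$ has unit norm. So $c$ is a unit of $\Ocal_p$ by \eqref{eq:det}, and $x=ac^{-1}\in\Ocal_p\cap V_p=\Lambda_p$. This proves $L'=L_p$.

If $\Lambda_p$ were not maximal, there would be an $x\notin\Lambda_p$ such that $px\in\Lambda_p$ and $\Lambda_p+\ZZ_px$ is integral. Then $p\,(N(x),x,1)$ would be a primitive isotropic vector of $L_p$ whose pairings with $L_p$ are all divisible by $p$. It could not be a unit multiple of any $ge$, a contradiction.
\end{proof}

\subsection{Global Cusps}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:cusps}]
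Put $\Kcal=\prod_p\Kcal_p$, so that $\Gamma=G(\QQ)\cap\Kcal$. The group $G$ is simply connected and almost simple over $\QQ$, and $G(\RR)$ is not compact. Strong approximation \cite[Theorem 7.12]{PR94} gives $G(\Af)=\Kcal G(\QQ)$. Hence the set of orbits of cusps is
$$\Gamma\backslash G(\QQ)/P(\QQ)=\Kcal\backslash G(\Af)/P(\QQ).$$
The double cosets that meet $P(\Af)$ form the subset $(\Kcal\cap P(\Af))\backslash P(\Af)/P(\QQ)$. The rule $\tau_x\sigma_a\mapsto a$ maps this subset onto $\Pic(\Ocal)$.

This map is also injective. For $a\in\bC(\Af)$, the group $aVa^*$ is dense in $V\otimes\Af$. So we may write $x=\lambda+ava^*$ with $\lambda\in\Lhat$ and $v\in V$. Then $\tau_x\sigma_a=\tau_\lambda\sigma_a\tau_v$ lies in the double coset of $\sigma_a$, which depends only on the class of $a$.

We have now embedded $\Pic(\Ocal)$ in the set of orbits. The embedding is onto if and only if $G(\QQ_p)=\Kcal_pP(\QQ_p)$ for every $p$. By Proposition~\ref{prop:local} this means that $\Lambda$ is maximal.

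Finally, $\pi$ is onto on rational points by Hilbert's Theorem 90, and on adelic points by the same theorem and Lemma~\ref{lem:units}(1). Its adelic kernel is $\Af^\times=\widehat\ZZ^\times\QQ^\times$. Therefore
\begin{equation}\label{eq:pic}
\Pic(\Ocal)=\pi(\Ohat)\backslash\SO(V)(\Af)/\SO(V)(\QQ).
\end{equation}
Since $\pi(\Ohat)\subset\SO(\Lhat)$, this set maps onto the set of proper classes in the genus of $\Lambda$.
\end{proof}

\subsection{Growth of the Class Number}

We use the mass formula for maximal lattices of Shimura and of Gan, Hanke and Yu \cite[Propositions 7.4, 7.5]{GHY01}, as tabulated in \cite{Han11}. Let $\Lambda$ be maximal of rank $n\geq3$. Its proper mass $M(\Lambda)=\sum_i1/|\SO(\Lambda_i)|$, summed over the proper classes in the genus, satisfies
\begin{equation}\label{eq:mass}
M(\Lambda)=2^{O(n)}\,\ell\prod_{1\leq k<n/2}|\zeta(1-2k)|\prod_{p\mid D,\ p\neq2}\lambda_p.
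\end{equation}
Here $\ell=1$ for odd $n$. For even $n$ we have $\ell=|L(1-n/2,\chi)|$, where $\chi$ is the primitive quadratic character attached to $(-1)^{n/2}D$. The factors $\lambda_p$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
$\lambda_p$&$\ord_pD=1$&$\ord_pD=2$\\ \hline\hline
$n$ odd&$(p^{(n-1)/2}\pm1)/2$&$(p^{n-1}-1)/(2p+2)$\\ \hline
$n$ even&$1/2$&$(p^{n/2-1}\pm1)(p^{n/2}\pm1)/(2p+2)$\\ \hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:siegel}]
By Theorem~\ref{thm:cusps}, $h(\Ocal)$ is the number of double cosets in \eqref{eq:pic}. Weight each of them by the reciprocal of the order of its stabilizer in $\SO(V)(\QQ)$. Comparing Haar measures shows that the total weight is $[\SO(\Lhat):\pi(\Ohat)]\,M(\Lambda)$. Each stabilizer is a finite subgroup of $\GL_n(\ZZ)$, so it embeds in $\GL_n(\FF_3)$. Thus
$$\log h(\Ocal)=\log[\SO(\Lhat):\pi(\Ohat)]+\log M(\Lambda)+O(n^2).$$
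This reduces the second assertion to the first, so let $\Ocal=\ZZ[\Lambda]$.

There are only finitely many anisotropic kernels over $\ZZ_2$, so $\ord_2D$ is bounded. By Lemma~\ref{lem:units}(2) the index at $2$ is $2^{O(n^2)}$. At odd $p\mid D$, the index given by Lemma~\ref{lem:units}(3) cancels the denominator of $\lambda_p$.

For even $n$, the functional equation gives $\ell=e^{O(n\log n)}\mathfrak f^{(n-1)/2}$, where $\mathfrak f$ is the conductor of $\chi$. The odd part of $\mathfrak f$ is the product of the odd primes with $\ord_pD=1$. In all cases, then, an odd prime $p\mid D$ contributes $p^{(n-1)\ord_p(D)/2}$ times at most two factors $1\pm p^{-k}$ with $k\geq1$. The logarithm of the product of these contributions is
$$\tfrac{n-1}2\log D+O(n+\log\log3D).$$
Lastly, $|\zeta(1-2k)|=2(2k-1)!\,\zeta(2k)/(2\pi)^{2k}$. By Stirling's formula, the product of zeta values in \eqref{eq:mass} has logarithm $\frac{n^2}4\log n+O(n^2)$.
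\end{proof}

\section{Generators and the Euclidean Algorithm}

\subsection{A Coxeter Group Attached to $\Lambda$}\label{sec:coxeter}

Attach to a point $w=x+ti_n$, with $x\in V_\RR$ and $t\geq0$, the vector $X_w=(|w|^2,x,1)$. Then $Q(X_w)=-t^2$. Up to positive scalars this correspondence is equivariant \cite[\S7.3]{DHIL}. If $X$ is the positive multiple of $X_w$ with $Q(X)=-1$, then $-\ip{X}{e}=1/t$ is the reciprocal of the height.

For $\lambda\in\Lambda$, for a root $\alpha\in\Lambda$, and for $k\in\ZZ$, define roots of $L$ by
$$r_\lambda=(N(\lambda)-1,\lambda,1),\qquad r_{\alpha,k}=(k,\alpha,0).$$
We have $\ip{e}{r_\lambda}=-1$ and $\ip{e}{r_{\alpha,k}}=0$, and
\begin{equation}\label{eq:products}
\begin{aligned}
\ip{X_w}{r_\lambda}&=1-|w-\lambda|^2,&\qquad\ip{X_w}{r_{\alpha,k}}&=\ip{x}{\alpha}-k,\\
\ip{r_\lambda}{r_{\mu}}&=2-N(\lambda-\mu),&\ip{r_\lambda}{r_{\alpha,k}}&=\ip{\lambda}{\alpha}-k.
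\end{aligned}
\end{equation}
So the mirror of $r_\lambda$ is the unit hemisphere centered at $\lambda$. Write $s_r(X)=X-\ip{X}{r}r$.

Let $W_\infty$ be the affine Weyl group generated by the reflections in the $r_{\alpha,k}$. Let $W$ be generated by $W_\infty$ and the reflections in the $r_\lambda$. The group $\Gamma_\infty$ is generated by the $\tau_\lambda$ and by the $\sigma_u$ for Clifford units $u$ of $\Ocal$. Let $\overline\Gamma_\infty$ be its image in the orthogonal group of $\VV$. It fixes $e$ and permutes both families of roots, so it normalizes $W$.

Fix a closed alcove $\Acal\subset V_\RR$ for $W_\infty$; it is unbounded if the roots of $\Lambda$ do not span $V$. Let $\Pi_0$ be the set of outward normals $r_{\alpha,k}$ to its walls, and put
$$\Pi=\Pi_0\cup\{r_\lambda\colon\lambda\in\Lambda\cap\Acal\}.$$
Every point of $\Lambda$ is $W_\infty$-equivalent to a point of $\Acal$, so the reflections in $\Pi$ generate $W$. Call $X$ \emph{dominant} if $\ip{X}{r}\leq0$ for all $r\in\Pi$. The vector $e$ is dominant.

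\begin{lemma}\label{lem:dominant}
The group $W$ is the Coxeter group with simple roots $\Pi$. If $X$ is dominant and $g\in W$, then $gX-X$ is a nonnegative combination of elements of $\Pi$. If $gX$ is also dominant, then $gX=X$.
\end{lemma}

\begin{proof}
We first check that distinct elements of $\Pi$ have nonpositive products. By \eqref{eq:products}, the only point at issue is that $N(\lambda-\mu)\neq1$ for $\lambda,\mu\in\Lambda\cap\Acal$. If $\alpha=\lambda-\mu$ were a root, then $\ip{\lambda}{\alpha}=\ip{\mu}{\alpha}+2$. The mirror $\ip{x}{\alpha}=\ip{\mu}{\alpha}+1$ would then strictly separate two points of $\Acal$, which is impossible.

So the Gram matrix of $\Pi$ is a symmetric generalized Cartan matrix, and its Weyl group is a Coxeter group mapping onto $W$. For a reduced word $g=s_{r_1}\cdots s_{r_m}$ in this group,
$$gX-X=\sum_{j=1}^m-\ip{X}{r_j}\,s_{r_1}\cdots s_{r_{j-1}}r_j.$$
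Each $s_{r_1}\cdots s_{r_{j-1}}r_j$ is a nontrivial nonnegative combination of elements of $\Pi$ \cite[Lemma 3.11]{Kac90}. This proves the second assertion.

Choose $w_0$ of height greater than $1$ above an interior point of $\Acal$. Then $\ip{X_{w_0}}{r}<0$ for all $r\in\Pi$, so no nontrivial nonnegative combination of elements of $\Pi$ vanishes. Taking $X=X_{w_0}$ in the formula shows that the Coxeter group acts faithfully. If $X$ and $gX$ are both dominant, then $gX-X$ and $X-gX$ are both nonnegative combinations, so they vanish.
\end{proof}

Let $\Theta$ be the stabilizer of $\Acal$ in $W_\infty\overline\Gamma_\infty$. It permutes $\Pi$.

\begin{proposition}\label{prop:presentation}
We have $W\overline\Gamma_\infty=W\rtimes\Theta$, and $E(\Ocal)/\{\pm1\}$ is the orientation-preserving subgroup of this group.
\end{proposition}

\begin{proof}
The group $W_\infty$ is transitive on alcoves, so $W\overline\Gamma_\infty=W\Theta$. An element of $W\cap\Theta$ sends $X_{w_0}$ to a dominant vector. It therefore fixes $X_{w_0}$, and is trivial by the proof of Lemma~\ref{lem:dominant}.

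Let $s$ be the reflection in $r_{1,0}$, which acts on $V$ by $x\mapsto-\bar x$. By \eqref{eq:action}, $S$ acts as $s_{r_0}s$. Hence $E(\Ocal)$ maps into $W\overline\Gamma_\infty$. Conversely, the orientation-preserving subgroup of $W$ is generated by the products $s_rs$, with $r$ in our two families. For $r=r_\lambda$ this product is induced by $\tau_\lambda S\tau_{\bar\lambda}$. For $r=r_{\alpha,k}$ it is induced by $\tau_{k\alpha}\sigma_\alpha$. Both matrices lie in $E(\Ocal)$.
\end{proof}

Let $B_0$ be the set of $w\in\Hcal^{n+1}$ with $|w-\lambda|\geq1$ for all $\lambda\in\Lambda$. Let $\Omega\subset V_\RR$ be defined by the same inequalities.

\begin{proposition}\label{prop:height}
The orbit $E(\Ocal)\cdot\infty$ does not meet $\Omega$. A point of $\Hcal^{n+1}$ has maximal height in its $E(\Ocal)$-orbit if and only if it lies in $B_0$.
\end{proposition}

\begin{proof}
Both $\Omega$ and $B_0$ are $W_\infty$-invariant. By \eqref{eq:products}, for $w$ in either set, some $W_\infty$-translate of $X_w$ is dominant.

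Suppose that $x\in\Omega$ lies in $E(\Ocal)\cdot\infty$. By Proposition~\ref{prop:presentation}, $X_x$ is a positive multiple of a vector in $We$. So $We$ contains a dominant vector with nonzero last coordinate. This contradicts Lemma~\ref{lem:dominant}, since $e$ is dominant.

Now let $w\in B_0$, and let $X$ be a dominant $W_\infty$-translate of $X_w$. Since $\ip{e}{r}\leq0$ for $r\in\Pi$, Lemma~\ref{lem:dominant} gives $-\ip{gX}{e}\geq-\ip{X}{e}$ for all $g\in W$. The groups $W_\infty$ and $\overline\Gamma_\infty$ preserve heights, so no element of $\overline\Gamma_\infty W$ raises $w$. On the other hand, if $|w-\lambda|<1$, then $S\tau_{-\lambda}$ multiplies the height by $|w-\lambda|^{-2}>1$.
\end{proof}

\subsection{Clifford-Euclidean Orders}\label{sec:euclid}

Suppose that $x,y\in\Ocal^\mon$ satisfy $xy^*\in\Lambda$, and that $y=xq+r$ is a division with remainder. As row vectors,
\begin{equation}\label{eq:step}
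(x,y)\,\tau_{-q}S=(r,-x).
\end{equation}
The new row can be divided again, because $rx^*=yx^*-xqx^*\in\Lambda$. Its entries generate the same right ideal as $x$ and $y$. The value of $\nu$ on the first entry decreases, so repeated division ends with $(x,y)M=(0,u)$ for some $M\in E(\Ocal)$.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}, apart from its last sentence]
(a)$\Rightarrow$(b). Let $v\in V$, and choose a positive integer $m$ with $mv\in\Lambda$. Repeated division gives $(m,-mv)M=(0,u)$ with $u\neq0$. The row $(m,-mv)$ annihilates the column $(v,1)^t$. So the second entry of $M^{-1}(v,1)^t$ is zero, and $v=M\infty$.

(b)$\Rightarrow$(c). The covering radius is attained at a vertex of the Voronoi cell, and this vertex is a point of $V$. If $\rho(\Lambda)\geq1$ it lies in $\Omega$, contrary to Proposition~\ref{prop:height}.

(c)$\Rightarrow$(d). As in \cite{DHIL}, the element $x^{-1}y=x^{-1}(yx^*)x^{*-1}$ is a vector. Choose $q\in\Lambda$ with $|x^{-1}y-q|<1$, and put $r=x(x^{-1}y-q)$.

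The implication (d)$\Rightarrow$(a) is trivial. Under these conditions $E(\Ocal)$ is transitive on cusps and contains $\Gamma_\infty$, so it equals $\Gamma$. By Proposition~\ref{prop:height} the bubble domain is $B_0$.
\end{proof}

\begin{example}\label{ex:roots}
The squared covering radii of some root lattices are listed below \cite[Ch.~4]{SPLAG}. They add under orthogonal sums.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}\hline
$\Lambda$&$A_1$&$A_2$&$A_3$&$D_4$&$D_5$&$D_6$&$E_6$&$E_7$&$E_8$\\ \hline
$\rho^2$&$1/4$&$1/3$&$1/2$&$1/2$&$5/8$&$3/4$&$2/3$&$3/4$&$1/2$\\ \hline
\end{tabular}
\end{center}
Thus $\ZZ[\Lambda]$ is Clifford-Euclidean for $\Lambda=A_2,A_3,D_4,D_5,E_6,E_7,E_8$, $E_8\perp A_1$ and $E_8\perp A_2$. This gives an example for each $n$ with $2\leq n\leq10$.
\end{example}

\subsection{The Index of the Elementary Subgroup}

For the bound $n\leq16$ we need two classification results. Consider an even Lorentzian lattice with roots, and a chamber for the group generated by all its root reflections.
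\begin{enumerate}
\item[(i)] If there are finitely many simple roots, then the rank is at most $19$. Rank $19$ occurs only for $\II_{17,1}\perp A_1$ \cite{Nik81}.
\item[(ii)] Suppose that there are infinitely many simple roots, and that some nonzero isotropic vector has bounded product with all of them. Then the lattice is $\II_{25,1}$ or has rank at most $18$. These are the $194$ Borcherds lattices listed in \cite[Theorem 1.1 and Appendix]{BM22}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
\emph{The criterion.} The group $\Gamma$ is a lattice \cite[\S6]{DHIL}, so the orbit of $\infty$ under any subgroup of finite index is dense in the boundary. If $\rho(\Lambda)>1$, then $\Omega$ has interior, so the index is infinite by Proposition~\ref{prop:height}.

Let $\rho(\Lambda)\leq1$. Only finitely many heights above a given positive bound occur in a $\Gamma$-orbit \cite[\S7.8]{DHIL}. So each $E(\Ocal)$-orbit has a highest point. By Proposition~\ref{prop:height}, the orbit meets the part of $B_0$ above the Voronoi cell of $0$. This is a convex polyhedron with finitely many sides. Its closure meets the boundary only at $\infty$ and at vertices of the cell, so it has finite volume. Hence $E(\Ocal)$ is a lattice, and the index is finite.

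\emph{Finiteness.} The covolume of $\Lambda$ is $(D/2^n)^{1/2}$. If $\rho(\Lambda)\leq1$, it is at most the volume of the unit ball, so $D\leq(2\pi)^n/((n/2)!)^2$. The right side tends to $0$, so $n$ and $D$ are bounded. There are therefore finitely many lattices $\Lambda$, each with finitely many roots, and Lemma~\ref{lem:order} gives finitely many orders.

If $\Ocal$ is weakly Clifford-Euclidean, we can apply \eqref{eq:step} repeatedly to the bottom row of any $g\in\Gamma$, since its entries generate the unit right ideal. This gives $gM\in\Gamma_\infty$ with $M\in E(\Ocal)$. So $\Gamma=E(\Ocal)$.

\emph{The dimension.} Let $\rho(\Lambda)\leq1$. Choose a chamber for all the roots of $L$ with $e$ in its closure. Positive roots $(\alpha,x,\beta)$ then have $\beta\geq0$. We claim, following Conway, that simple roots have $\beta\leq1$. Let $r=(\alpha,x,\beta)$ be simple with $\beta\geq2$, and choose $\lambda\in\Lambda$ with $|x/\beta-\lambda|\leq1$. Then
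$$\ip{r}{r_\lambda}=\beta\bigl(1-|x/\beta-\lambda|^2\bigr)+1/\beta>0.$$
The root $s_r(r_\lambda)$ must be positive, but its last coordinate is $1-\beta\ip{r}{r_\lambda}<0$. This proves the claim.

By (i) and (ii), either $n\leq16$, or $L$ is $\II_{25,1}$ or $\II_{17,1}\perp A_1$. We exclude these two cases.

If $L\cong\II_{25,1}$, then $\Lambda$ is a Niemeier lattice with a root. Its roots span $V$, so its alcoves are compact \cite[Ch.~18]{SPLAG}. The simple roots with $\beta=0$ are the walls of an alcove. Those with $\beta=1$ are of the form $r_\lambda$ with $\lambda$ in that alcove. So there are finitely many simple roots, contrary to \cite[Ch.~27]{SPLAG}.

If $L\cong\II_{17,1}\perp A_1$, then some root has even product with all of $L$, and so some simple root does. That simple root has $\beta=0$. It gives a splitting $\Lambda=A_1\perp\Lambda_0$, where $\Lambda_0$ is even unimodular of rank $16$. If $\Lambda_0=E_8\perp E_8$, then $\rho(\Lambda_0)=1$. If $\Lambda_0=D_{16}^+$, then $\rho(\Lambda_0)\geq1$, as one sees from the point $((\frac12)^8,0^8)$ in the usual coordinates. In both cases $\rho(\Lambda)^2\geq5/4$, a contradiction.

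The lattice $E_8\perp E_8$ shows that $n=16$ occurs.
\end{proof}

The following two consequences answer questions in \cite[\S1.6 and \S16.1]{DHIL}.

\begin{example}
The Clifford order $\ZZ[i_1,\ldots,i_{n-1}]$ has $\rho^2=n/4$. So for $n\geq5$ the translations and the inversion generate a subgroup of infinite index.
\end{example}

\begin{example}
The order $\Ocal=\ZZ[\sqrt{-3}]$ has $\rho=1$, so it is not Clifford-Euclidean. It is weakly Clifford-Euclidean for $N$. Indeed, division can fail only when $y/x\in\zeta_6+\Ocal$. Then $x\Ocal+y\Ocal=x\ZZ[\zeta_6]$, which is not $\Ocal$.
\end{example}

\section{Orders of Small Class Number}

\subsection{Proof of the Class Number Theorem}

We quote two theorems on positive definite integral quadratic forms. First, for each $H$ there are only finitely many classes of primitive forms in at least three variables with class number at most $H$. Their ranks and determinants are effectively bounded, by the mass estimates of Magnus and Pfeuffer \cite{Mag37,Pfe71}. Second, a form of class number one has at most $10$ variables \cite{Wat63}.

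\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
(1) By Theorem~\ref{thm:cusps}, both $|\Pic(\Ocal)|$ and the class number of $\Lambda$ are at most $h(\Ocal)$. The lattice $\Lambda$ is primitive because it represents $1$. For $n\geq3$ the first theorem quoted above bounds $n$ and $D$. For $n=2$, the Picard number of an imaginary quadratic order tends to infinity effectively. This follows from Goldfeld, Gross and Zagier \cite{Gol85} and the conductor formula. So there are finitely many lattices, each with finitely many choices of the root $1$, and Lemma~\ref{lem:order} finishes the proof.

(2) By Theorem~\ref{thm:cusps}, $h(\Ocal)=1$ if and only if $\Lambda$ is maximal and the set \eqref{eq:pic} is a point. This set maps onto the proper classes in the genus. Its fiber over $\Lambda$ is $\pi(\Ohat)\backslash\SO(\Lhat)/\SO(\Lambda)$. The reflection in $1$ is an improper automorphism of $\Lambda$. So there is one proper class if and only if there is one class. This proves the criterion.

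The first two conditions are decidable by the classical theory of forms. By Lemma~\ref{lem:units}, the third can be tested in the finite quotient of $\SO(\Lhat)$ of level $8D^2$. To see whether $\sigma\in\SO(\Lambda_p)$ lies in $\pi(\Ocal_p^\times)$, lift it to a product of vectors and ask whether some multiple of the lift by a power of $p$ is a unit of $\Ocal_p$.

(3) By (2) and Watson's theorem, $h(\Ocal)=1$ forces $n\leq10$. Example~\ref{ex:roots} provides an order with $h(\Ocal)=1$ for each $n\leq10$.
\end{proof}

Clifford-Euclidean orders are cuspidally principal by condition (b) of Theorem~\ref{thm:euclid}. So Theorem~\ref{thm:gauss} and Example~\ref{ex:roots} also prove the last sentence of that theorem.

\section{The Case of $\quat{-1,\ldots,-1}{\QQ}$}

\subsection{Doubly Even Codes}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
An integral lattice containing $\ZZ^n$ lies in $\frac12\ZZ^n$. A vector $x\in\frac12\ZZ^n$ has integral norm exactly when the weight of $2x\bmod2$ is divisible by $4$. So $C\mapsto\Lambda(C)$ is an inclusion-preserving bijection from doubly even codes to integral lattices containing $\ZZ^n$. Part (1) now follows from Lemma~\ref{lem:order}.

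(2) The lattice $\Lambda(C)$ is maximal, and we check the hypothesis of Proposition~\ref{prop:unique}. At odd $p$ the lattice is unimodular, so its anisotropic kernel is zero or represents a unit. Over $\QQ_2$, a sum of eight squares is hyperbolic and a sum of four squares is anisotropic. So the kernel at $2$ spans a sum of at most four squares, or the negative of one. It is therefore zero or represents $\pm1$.

Thus $\Ocal_C$ exists and is unique. The involutions preserve $\ZZ[\Lambda(C)]$, so by uniqueness they preserve $\Ocal_C$. Since $\Vec(\Ocal_C)$ is integral and contains the maximal lattice $\Lambda(C)$, the two are equal.

(3) Consider the lattices
$$A_1^2,\quad A_1^3,\quad D_4,\quad D_4\perp A_1,\quad D_6,\quad E_7,\quad E_8,\quad E_8\perp A_1.$$
Each contains an orthogonal frame of roots, so it is a lattice in $\Vec(K_n)$ containing $\ZZ^n$. Each has $\rho<1$ by Example~\ref{ex:roots}. By Theorems~\ref{thm:euclid} and~\ref{thm:gauss}(2), each is maximal and alone in its genus. So for $n\leq9$ every maximal lattice in $\Vec(K_n)$ is isometric to one of these, and $\Ocal_C$ is Clifford-Euclidean.

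For $n\geq11$ apply Theorem~\ref{thm:gauss}(3). For $n=10$, the lattices $E_8\perp A_1^2$ and $D_{10}$ contain frames of roots and are not isometric. Both are maximal, since the nonzero classes in their discriminant groups have norms $\frac14,\frac14,\frac12$ modulo $\ZZ$. So no maximal lattice in $\Vec(K_{10})$ is alone in its genus, and Theorem~\ref{thm:gauss}(2) applies.
\end{proof}

\subsection{Even Unimodular Lattices}

\begin{proposition}\label{prop:unimodular}
Let $\Lambda\ni1$ have determinant $1$, and put $\Ocal=\ZZ[\Lambda]$. Then $K\cong K_n$ compatibly with Clifford vectors, and $\Ocal$ is a maximal order. The group $\Gamma$ is the stabilizer of $L\cong\II_{n+1,1}$ in $\Spin(\VV)$. Its cusps correspond to the proper classes of even unimodular lattices of rank $n$.
\end{proposition}

\begin{proof}
Here $8\mid n$, and $\Lambda$ is in the genus of $E_8^{n/8}$, which contains a frame of roots. By the Hasse-Minkowski theorem and Witt's theorem there is an isometry $V\to\Vec(K_n)$ fixing $1$. It extends to an isomorphism $K\cong K_n$.

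Each $\Lambda_p$ is a sum of hyperbolic planes, so $\Ocal$ is maximal by Proposition~\ref{prop:unique}. By Lemma~\ref{lem:units}(1) we have $\pi(\Ohat)=\SO(\Lhat)$. Theorem~\ref{thm:cusps} and \eqref{eq:pic} now give the description of the cusps.

Since $\overline\Ocal=\Ocal$, the group $\Kcal_p$ preserves $L_p=\VV_p\cap M_2(\Ocal_p)$. Conversely, let $g\in G(\QQ_p)$ preserve $L_p$. By Proposition~\ref{prop:local} we may assume, after multiplying by an element of $\Kcal_p$, that $g=\tau_x\sigma_a$. Then \eqref{eq:action} gives $x\in\Lambda_p$, $N(a)\in\ZZ_p^\times$ and $\pi_a\in\SO(\Lambda_p)$. So $a$ is a scalar multiple of an element of $\Ocal_p^\times$. The scalar is a unit because $N(a)$ is a unit. Hence $g\in\Kcal_p$, and $\Gamma$ is the full stabilizer of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:niemeier}]
Choose a root in the given Niemeier lattice, and apply Lemma~\ref{lem:order} and Proposition~\ref{prop:unimodular}. The Golay code gives the lattice with root system $24A_1$. The groups are conjugate because all the lattices $L$ are isometric to $\II_{25,1}$.

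There are $24$ Niemeier lattices. Each of the $23$ with roots has an improper automorphism, so it forms one proper class. The automorphism group of the Leech lattice is perfect \cite[Ch.~10]{SPLAG}, so it contains no improper element. The Leech lattice therefore gives two proper classes, for a total of $25$.
\end{proof}

The Leech lattice has no roots, so it is never the lattice of Clifford vectors of an order. It appears instead at two cusps of the Golay group, which are mirror images of each other.

\section{Additional Questions}

\subsection{Tables and Generators}

\begin{question}
Which orders pass the test in Theorem~\ref{thm:gauss}(2)? The candidates for $\Lambda$ are known, but the orders above each $\ZZ[\Lambda]$ remain to be listed.
\end{question}

\begin{question}
When $\rho(\Lambda)=1$, which orders have $\Gamma=E(\Ocal)$? By Proposition~\ref{prop:height} and the usual descent, this asks whether $\infty$ is inequivalent to every deep hole of $\Lambda$.
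\end{question}

\end{document}
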